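\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\mtl}{\ensuremath{\mathit{MTL}[\mathsf{U}_I,\mathsf{S}_I]}}
\newcommand{\tptl}{\ensuremath{\mathit{TPTL}[\mathsf{U},\mathsf{S}]}}
\newcommand{\tptlf}{\ensuremath{\mathit{TPTL}[\mathsf{F}]}}

\begin{document}

\title{On Separating TPTL from MTL with Past:\\
A Proof by Counting Subformulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Pandya and Shah used Ehrenfeucht-Fra\"{\i}ss\'e games to show that the freeze
logic \tptlf\ is not contained in \mtl\ over timed words. We give a short proof
of their theorem which needs only the pigeonhole principle and one structural
induction. We take a word of evenly spaced events and delay a single event.
Each modality of a given MTL formula rules out at most two choices of this
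event, and any remaining choice preserves the truth of every subformula at
every position. The same argument covers infinite words and MTL with arbitrary
real constants.
\end{abstract}

\section{Introduction}

Timing requirements can be added to linear temporal logic in two standard ways.
Metric temporal logic \mtl\ attaches an interval to each until and since
modality. The freeze logic \tptl\ stores time stamps in variables and tests them
later. We compare the two over timed words, that is, in the pointwise semantics.

Alur and Henzinger \cite{AH93} conjectured that freezing is the more expressive
mechanism over dense time. Bouyer, Chevalier and Markey \cite{BCM05} confirmed
this for the future fragments. Pandya and Shah \cite[Theorem~5]{PS11} settled the
pointwise case with past modalities, showing that even the unary future fragment
\tptlf\ is not contained in \mtl. Their proof sets up an EF game for MTL and an
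EF theorem. It then builds two words from overlapping segments, padded according
to the modal depth and the largest constant, and gives a strategy whose invariant
tracks the offset between the pebbles and their distance from the ends.

A closely related line of work compares MTL with the first-order logic of order
and metric. Prabhakar and D'Souza \cite{PD06} proved that MTL with past is weaker
in the pointwise than in the continuous semantics. Ho, Ouaknine and Worrell
\cite{HOW19} point out that this work separates pointwise MTL from first-order
logic, even with rational constants. Building on the games of \cite{PS11}, they
obtain a strict hierarchy of logics over words of bounded duration.

This paper contributes a simpler proof of the theorem of Pandya and Shah.
\begin{itemize}
\item We prove $\tptlf\not\subseteq\mtl$ directly from the semantics, for
strictly and for weakly monotonic time. A position of one word is only ever
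compared with the same position of the other, and we never need to work out
where a subformula is true. So there is no game, no padding, and no invariant
depending on modal depth.
\item With different time stamps, the same proof applies to infinite words and
to MTL with arbitrary real constants. The separating formula of \cite{PS11}
cannot serve for the latter, since half-integer constants suffice to express it.
\end{itemize}

Several ingredients have earlier sources. The device of shifting one time stamp
is taken from \cite{PS11}. That paper also counts modalities against possible
shifts, but only for a deterministic logic, in which each subformula is evaluated
at a single position. Densely spaced words, and properties of the events next to
an instant at which nothing occurs, are used in \cite{PD06,HOW19}. Our formula
tests the last event in an interval, and is a variant of the modality
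$\mathcal B$ of \cite{HOW19}, which tests the first. Keeping only the earliest
and latest witnesses of a modality is familiar from automata constructions for
non-punctual logics \cite{AFH96}. The step which we have not seen elsewhere is
Lemma~\ref{lem:main}, which uses such extreme witnesses to make counting work for
all of \mtl.

Section~\ref{sec:logics} recalls the logics, and Section~\ref{sec:main} contains
the whole proof. Section~\ref{sec:ext} gives the two extensions.

\section{Timed Logics: Syntax and Semantics}
\label{sec:logics}

We use the logics and semantics of \cite{PS11}.

\subsection{Preliminaries}
Let $\Sigma$ be a finite alphabet containing the letters $a$ and $b$. A
\emph{timed word} is a sequence $\rho=(\sigma_1,\tau_1)\cdots(\sigma_N,\tau_N)$
with $\sigma_i\in\Sigma$ and real time stamps $0=\tau_1\le\dots\le\tau_N$. Such
words are called \emph{weakly monotonic}, and \emph{strictly monotonic} when all
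the inequalities are strict. A \emph{pair} always means a pair $(i,j)$ of
positions with $i<j$. Its \emph{duration} is $\tau_j-\tau_i$. An \emph{interval}
has its endpoints in $\mathbb N\cup\{\infty\}$. It may be open or closed at
either end, and it may be a single point.

\subsection{Metric Temporal Logic}
Formulas of \mtl\ are built from letters by boolean connectives and the
modalities $\U_I$ and $\Si_I$, where $I$ is an interval. A letter holds at the
positions which carry it, and
\[
\begin{array}{lcl}
\rho,i\models\alpha\U_I\beta &\text{ iff }&
 \text{for some } j>i:\ \tau_j-\tau_i\in I,\ \ \rho,j\models\beta,\\
 &&\text{and } \rho,h\models\alpha \text{ whenever } i<h<j;\\[2pt]
\rho,j\models\alpha\Si_I\beta &\text{ iff }&
 \text{for some } i<j:\ \tau_j-\tau_i\in I,\ \ \rho,i\models\beta,\\
 &&\text{and } \rho,h\models\alpha \text{ whenever } i<h<j.
\end{array}
\]
Formulas of these two forms are called \emph{modal}. We write
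$\rho\models\psi$ for $\rho,1\models\psi$.

\subsection{Freeze Logic}
Formulas of \tptl\ are built from letters and constraints $T-x\approx c$, where
$c\in\mathbb Z$ and ${\approx}\in\{<,\le,=,\ge,>\}$, by boolean connectives, the
modalities $\U$ and $\Si$, and freeze quantifiers $x.\phi$. They are evaluated at
a position $i$ under a valuation $\nu$ of the variables. The constraint
$T-x\approx c$ holds if $\tau_i-\nu(x)\approx c$. The formula $x.\phi$ holds if
$\phi$ holds after $\nu(x)$ is set to $\tau_i$. The modalities are as above,
without the condition on the duration. We write $\rho\models\phi$ if $\phi$ holds
at position $1$ with all variables equal to $0$. The fragment \tptlf\ keeps all
boolean connectives, and its only modality is $\F\phi:=\top\U\phi$.

One logic is \emph{contained} in another, over a class of words, if every
language of such words definable in the first is definable in the second. We
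have $\mtl\subseteq\tptl$: recursively replace $\alpha\U_I\beta$ by
$x.(\alpha\U(\beta\land T-x\in I))$ and $\alpha\Si_I\beta$ by
$x.(\alpha\Si(\beta\land x-T\in I))$.

\section{Separating TPTL from MTL}
\label{sec:main}

\begin{theorem}\label{thm:main}
$\tptlf\not\subseteq\mtl$, and therefore $\mtl\subsetneq\tptl$, both over
strictly monotonic and over weakly monotonic timed words.
\end{theorem}

The separating formula is
\[
\phi \;:=\; \F\,x.\bigl(a\land\F(\,b\land T-x<1\land\neg\F(T-x<1)\,)\bigr).
\]
It says that, for some $a$ after the first position, the last event which
follows it by less than one time unit is a $b$.

Fix a formula $\psi$ of \mtl, and let $m$ be the number of its modal
subformulas. We shall find two strictly monotonic words which agree on $\psi$
and disagree on $\phi$. This proves the theorem for both classes of words.

\paragraph{The words.}
Put $n=4m+2$ and $\delta=1/(n+\frac12)$. The word $\rho_0$ has the $2n$ letters
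$(ba)^n$ and the time stamps $\tau_i=(i-1)\delta$. Thus $a$ occupies the even
positions. For $1\le k\le n$, obtain $\rho_k$ from $\rho_0$ by delaying the event
at position $k+n$ by $\frac34\delta$. All these words are strictly monotonic,
with time stamps below $2n\delta<2$.

Call a pair \emph{short} if its duration is in $(0,1)$, and \emph{long} if its
duration is in $(1,2)$. An interval with integer endpoints cannot tell two short
pairs apart, nor two long pairs.

\begin{proposition}\label{prop:pairs}
In $\rho_0$, a pair $(i,j)$ is short if $j-i\le n$, and long otherwise. The same
holds in $\rho_k$ for $1\le k\le n$, except that the pair $(k,k+n)$ is long.
\end{proposition}
\begin{proof}
We compare durations with $1=(n+\frac12)\delta$. A pair which does not involve
the delayed event has duration $(j-i)\delta$. A pair which ends at the delayed
event has duration $(j-i+\frac34)\delta$, and this changes the comparison only
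when $j-i=n$. A pair which starts at the delayed event has $j-i<n$, and the delay
only shortens it. \qed
\end{proof}

In $\rho_0$, the last event before time $\tau_i+1$ is at position
$\min(i+n,2n)$, which is even whenever $i$ is even. In $\rho_k$, the last event
before time $\tau_k+1$ is at position $k+n-1>k$, which is odd whenever $k$ is
even. Hence
\begin{equation}\label{eq:phi}
\rho_0\not\models\phi,
\qquad\text{whereas}\qquad
\rho_k\models\phi\quad\text{for } k=2,4,\dots,n.
\end{equation}

\paragraph{Choosing the event to delay.}
Let $\eta$ be a modal subformula $\alpha\U_I\beta$ or $\alpha\Si_I\beta$ of
$\psi$. A pair $(i,j)$ is a \emph{witness} for $\eta$ in a word if $\alpha$ holds
at all positions strictly between $i$ and $j$, and $\beta$ holds at $j$ (for
until) or at $i$ (for since). Its \emph{origin} is the other end: $i$ for until
and $j$ for since. This definition ignores $I$. By the semantics, $\eta$ holds at
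a position exactly when some witness with that origin has its duration in $I$.

Consider the set
\[
K_\eta=\{\,k\in\{1,\dots,n\} \mid (k,k+n)\text{ is a witness for }\eta
\text{ in }\rho_0\,\}.
\]
Call $k$ \emph{critical} if it is the least or the greatest element of some
$K_\eta$. At most $2m$ numbers are critical.

\begin{lemma}\label{lem:main}
If $k\in\{1,\dots,n\}$ is not critical, then every subformula $\eta$ of $\psi$
holds at the same positions in $\rho_0$ and in $\rho_k$.
\end{lemma}
\begin{proof}
We use induction on $\eta$. Letters and boolean connectives are immediate, so let
$\eta$ be $\alpha\U_I\beta$ or $\alpha\Si_I\beta$. By the induction hypothesis,
$\eta$ has the same witnesses in both words. By Proposition~\ref{prop:pairs}, a
pair other than $(k,k+n)$ has its duration in $I$ in both words or in neither.
So we are done unless $(k,k+n)$ is a witness, that is, unless $k\in K_\eta$.

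In that case, as $k$ is not critical, there are $l,r\in K_\eta$ with $l<k<r$.
Since $r\le n$, we have
\[
l<k<r<l+n<k+n<r+n.
\]
The witnesses $(l,l+n)$ and $(r,r+n)$ overlap, so $\alpha$ holds everywhere
strictly between $l$ and $r+n$. This gives two further witnesses with the same
origin as $(k,k+n)$:
\begin{itemize}
\item for until, $(k,l+n)$ and $(k,r+n)$, since $\beta$ holds at $l+n$ and $r+n$;
\item for since, $(r,k+n)$ and $(l,k+n)$, since $\beta$ holds at $r$ and $l$.
\end{itemize}
In both words, the first of the two is short and the second is long. Whether
$(k,k+n)$ is short or long, one of them can therefore take its place. So
discarding the witness $(k,k+n)$ changes the truth of $\eta$ in neither word, and
on the remaining witnesses the two words agree. \qed
\end{proof}

There are $2m+1$ even numbers in $\{1,\dots,n\}$, so one of them, say $k$, is not
critical. The words $\rho_0$ and $\rho_k$ agree on $\psi$ by
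Lemma~\ref{lem:main}, and disagree on $\phi$ by~(\ref{eq:phi}). This proves
Theorem~\ref{thm:main}. \qed

\section{Real Constants and Infinite Words}
\label{sec:ext}

\begin{theorem}\label{thm:ext}
Allow the intervals of \mtl\ to have arbitrary non-negative real endpoints. Then
$\phi$ is still not expressible, either over finite strictly monotonic words with
time stamps below $2$, or over infinite strictly monotonic words with unbounded
time stamps.
\end{theorem}
\begin{proof}
Fix $\psi$, and define $m$ and $n$ as before. Call a pair $(i,j)$ \emph{crossing}
if $i\le n<j\le 2n$. The pair $(k,k+n)$ and its replacements in the proof of
Lemma~\ref{lem:main} are all crossing. That proof therefore uses only the
following facts about time stamps, for each interval $I$ of $\psi$.
\begin{itemize}
\item[(A)] A pair other than $(k,k+n)$ has its duration in $I$ in both of
$\rho_0,\rho_k$ or in neither.
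\item[(B)] Crossing pairs are short or long as stated in
Proposition~\ref{prop:pairs}, and $I$ cannot tell apart two short crossing pairs,
nor two long ones.
\end{itemize}
It suffices to construct words satisfying (A), (B) and~(\ref{eq:phi}).

\emph{Finite words.} Choose $0<\epsilon<\frac12$ so that no endpoint occurring in
$\psi$ lies in $(0,\epsilon)$, $(1-\epsilon,1)$ or $(1,1+\epsilon)$, and put
$\delta=\epsilon/n$. Give $\rho_0$ the letters $(ba)^n$ and the time stamps
\[
\tau_i=(i-1)\delta,\qquad \tau_{i+n}=1+(i-\tfrac32)\delta\qquad(1\le i\le n).
\]
Obtain $\rho_k$ by delaying position $k+n$ by $\frac34\delta$, as before. In all
these words, a pair which is not crossing has its duration in $(0,\epsilon)$. A
crossing pair $(i,j)$ has duration $1+(j-i-n-\frac12)\delta$, increased by
$\frac34\delta$ if $j$ is the delayed position. This lies in $(1-\epsilon,1)$ or
in $(1,1+\epsilon)$, on the side stated in Proposition~\ref{prop:pairs}. So that
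proposition holds for the new words, and (A), (B) and~(\ref{eq:phi}) follow.

\emph{Infinite words.} Let $C\ge1$ bound the finite endpoints in $\psi$. Extend
each of the words just constructed by letters $a$ at the times $t(C+2)$, for
$t=1,2,\dots$. Every new pair has duration greater than $C$ in every word, so (A)
and (B) persist. No new pair is short, so (\ref{eq:phi}) persists too. \qed
\end{proof}

\begin{remark}
The separating formula of \cite{PS11} asks for an $a$ followed by a $b$ and then
a $c$, both at a distance in $(1,2)$ from the $a$. Unlike $\phi$, it needs no
negation, but Theorem~\ref{thm:ext} fails for it. Write $\F_I\beta$ and
$\Pa_I\beta$ for $\top\U_I\beta$ and $\top\Si_I\beta$. In the manner of
\cite{BCM05}, split $(1,2)$ into $L=(1,\frac32]$ and $R=(\frac32,2)$. Over
strictly monotonic words, that formula is equivalent to
\[
\F_{[0,\infty)}\Bigl(a\land\bigl[\,
\F_L(b\land\F_{(0,1/2)}c)\ \lor\ \F_R(c\land\Pa_{(0,1/2)}b)\ \lor\
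(\F_L b\land\F_R c)\,\bigr]\Bigr).
\]
Each disjunct implies the required pattern. Conversely, the three disjuncts cover
the cases in which the two distances are both in $L$, both in $R$, or one in each.
\end{remark}

\end{document}
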